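\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\one}{\mathds{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Wavelet approach to operator-valued functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular values of the wavelet coefficients of an operator-valued function of bounded variation belong to weak $L_1$. This holds for every semifinite von Neumann algebra, in the full range of weights of the Cohen--Dahmen--Daubechies--DeVore theorem. The proof uses no coarea formula and applies to all trace preserving actions of $\real^d$. As a consequence, we identify real interpolation spaces between $W^1_1$ and Besov spaces on quantum tori and quantum Euclidean spaces, and obtain the corresponding Gagliardo--Nirenberg inequalities. We also show that every bounded operator on $H_1(\real)$ extends to the operator-valued Hardy space.
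\end{abstract}

\maketitle

\section{Introduction}

In this paper, we use wavelets to study noncommutative function spaces at the endpoint $p=1$. Our motivation comes from two directions. The first is noncommutative harmonic analysis. Following the martingale inequalities of Pisier and Xu \cite{PiXu97}, Mei \cite{Mei07} constructed operator-valued Hardy spaces. Hong and Yin \cite{HoYi13} recovered them through Meyer's wavelets and raised the question of what wavelet methods can do for noncommutative analysis. Since then, Xiong, Xu and Yin \cite{XXY} have developed Sobolev and Besov spaces on quantum tori, and Lafleche \cite{Laf} has studied their counterparts in phase space. The space $W^1_1$ is the most difficult one in these scales, because Littlewood--Paley theory does not describe it. For instance, its embedding into $B^{1-d}_{\infty,\infty}$ on quantum tori was proved only recently \cite{STTZ}.

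The second direction is the wavelet analysis of the space $BV$ of functions of bounded variation. This space has no unconditional basis. Nevertheless, Cohen, DeVore, Petrushev and Xu \cite{CDPX} proved that the Haar coefficients of a function in $BV(\real^2)$ belong to weak $\ell_1$. Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} extended this to all dimensions and to a sharp range of weights. Their theorem gives rates of nonlinear approximation, interpolation results for $BV$, and improved Sobolev inequalities, which Ledoux \cite{Led03} later approached by semigroups. Related weak type estimates for difference quotients were found in \cite{BVY,BSVY}; see also \cite{DSSVY}.

Our main result is the noncommutative form of this theorem. Let $(\M,\tau)$ be a semifinite von Neumann algebra and let $f:\real^d\to L_1(\M)$ have finite total variation $V(f)$. Let $c_I(f)=|I|^{\frac12-\frac1d}\la f,w_I\ra$ be its normalized wavelet coefficients, indexed by the dyadic cubes. For $\gamma\notin[1-\frac1d,1]$, we prove that
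\begin{equation}\label{main}
\sum_{I}|I|^{\gamma}\,\tau\Big(\one_{(\lambda|I|^\gamma,\infty)}\big(|c_I(f)|\big)\Big)\le C\,\frac{V(f)}{\lambda},\qquad\forall\lambda>0,
\end{equation}
with $C$ independent of $\M$. For matrix-valued functions, $d\geq2$ and $\gamma=0$, the left-hand side is the total number of singular values larger than $\lambda$ in all the coefficient matrices. The excluded interval is already necessary for scalar functions \cite{CDDD}.

The proofs in \cite{CDPX,CDDD} reduce to indicator functions by the coarea formula and then use isoperimetry. This reduction is not available for matrices. Indeed, a coarea inequality for spectral projections would make the absolute value Lipschitz in the trace norm, uniformly in the size, which is false \cite{Dav88}. We replace it by two observations. First, differences in one fixed direction can be estimated by a trace functional that is monotone along the scales. For scalar functions, the resulting bound is a dyadic form of the one-dimensional inequality of \cite{BSVY}. Second, a wavelet coefficient is an average of differences, and this average can be controlled by chaining, although weak $L_1$ is not normable. At the $m$-th step of the chain, the inequality of Stein and Weiss \cite{StWe69} loses a factor $m$, while scaling gains a factor $2^{-m}$. The argument is short, and it also gives a proof of the scalar theorem without level sets.

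This paper is organized as follows. Section 2 contains preliminaries on weak $L_1$ and on bounded variation for actions of $\real^d$. In Section 3, we prove the basic weak type estimate. In Section 4, we deduce \eqref{main}, show that it reverses for the Haar system on $W^1_1$, and apply it to approximation with low rank coefficients. Section 5 is devoted to interpolation and Gagliardo--Nirenberg inequalities. In the last section, we return to Hardy spaces, where the situation turns out to be simpler: every bounded operator on $H_1(\real)$ has an operator-valued extension. Hence the complete unconditionality proved in \cite{HoYi13} for wavelets holds for every unconditional basis.

Throughout, $C$ and $c$ denote positive constants that may change at each occurrence. They may depend on the dimension, the exponents and the wavelet, but never on the algebra or the action.

\section{Preliminaries}

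\subsection{Noncommutative weak $L_1$-spaces}
Let $\N$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We refer to \cite{FaKo86,PiXu03} for measurable operators and the spaces $L_p(\N)$. For a measurable operator $x$ and $\lambda\ge0$, put
$$n(\lambda,x)=\tau\big(\one_{(\lambda,\infty)}(|x|)\big),\qquad \|x\|_{1,\infty}=\sup_{\lambda>0}\lambda\, n(\lambda,x).$$
We will use the standard inequalities
\begin{equation}\label{distribution}
n(\lambda+\mu,x+y)\le n(\lambda,x)+n(\mu,y),\qquad n(\lambda,x)\le\lambda^{-p}\|x\|_p^p,
\end{equation}
and $n(\lambda,ax)\le n(\lambda,x)$ for a contraction $a\in\N$. Since $n(\cdot,x)$ is right continuous, \eqref{distribution} implies
\begin{equation}\label{Fatou}
n(\lambda,x)\le\liminf_k n(\lambda,x_k)\quad\text{if }x_k\to x\text{ in }L_1(\N).
\end{equation}

The next lemma is due to Stein and Weiss \cite{StWe69} in the commutative case. Their proof carries over, and we include it.

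\begin{lemma}\label{SteinWeiss}
Let $(x_k)$ be a finite family with $\|x_k\|_{1,\infty}\le a_k$, where $a_k>0$ and $\sum_ka_k\le A$. Then
$$\Big\|\sum_kx_k\Big\|_{1,\infty}\le\sum_ka_k\Big(3+2\log\frac{2A}{a_k}\Big).$$
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and put $\lambda_k=\lambda a_k/(2A)$. Write $x_k=x_k'+x_k''+x_k'''$ by multiplying $x_k$ on the right by the spectral projections of $|x_k|$ for $[0,\lambda_k]$, $(\lambda_k,\lambda]$ and $(\lambda,\infty)$. Then $\|\sum_kx_k'\|_\infty\le\lambda/2$ and $n(0,\sum_kx_k''')\le\sum_ka_k/\lambda$. Moreover,
$$\|x_k''\|_1\le\lambda_k\,n(\lambda_k,x_k)+\int_{\lambda_k}^\lambda n(t,x_k)\,dt\le a_k\Big(1+\log\frac{2A}{a_k}\Big).$$
By \eqref{distribution}, $\lambda\,n(\lambda,\sum_kx_k)\le2\sum_k\|x_k''\|_1+\sum_ka_k$, which gives the result.
\end{proof}

Let $b\in\real$. For a sequence $g=(g_j)_{j\in\Z}$ in $L_1(\N)$, define
\begin{equation}\label{bracket}
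[g]_b=\sup_{\lambda>0}\ \lambda\sum_{j\in\Z}2^{jb}\,n\big(\lambda2^{j(b-1)},g_j\big).
\end{equation}
This is the weak $L_1$ quasi-norm of $(2^{j(1-b)}g_j)_j$ in the algebra $\N_b=\ell_\infty(\Z)\bar\otimes\N$ with the trace $\sum_j2^{jb}\tau$. So Lemma \ref{SteinWeiss} applies to $[\,\cdot\,]_b$. By \eqref{Fatou}, $[\,\cdot\,]_b$ is lower semicontinuous under termwise convergence in $L_1(\N)$. If $a_j\in\N$, the $\sigma_j$ are trace preserving automorphisms and $m\in\Z$, then a change of index gives
\begin{equation}\label{shift}
\big[\big(a_j\sigma_j(g_{j+m})\big)_j\big]_b\le2^{-m}\sup_j\|a_j\|_\infty\,[g]_b.
\end{equation}

\subsection{Noncommutative $BV$ spaces}
Let $\alpha$ be an action of $\real^d$ on $\N$ by trace preserving automorphisms, strongly continuous on $L_1(\N)$. Let $e_1,\dots,e_d$ be the canonical basis of $\real^d$. For $x\in L_1(\N)$, set
$$V(x)=\sum_{i=1}^d\sup_{t\neq0}\frac{\|\alpha_{te_i}x-x\|_1}{|t|}.$$
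Then $\|\alpha_yx-x\|_1\le|y|V(x)$. Define
$$BV(\N)=\{x\in L_1(\N):V(x)<\infty\},$$
with the norm $\|x\|_1+V(x)$. Let $\partial_i$ be the generator of $(\alpha_{te_i})_t$ on $L_1(\N)$. The common domain of the $\partial_i$ is the subspace $W^1_1(\N)$, on which $V(x)=\sum_i\|\partial_ix\|_1$.

We have the following examples in mind.
\begin{enumerate}
\item $\N=L_\infty(\real^d)\bar\otimes\M$ and $\alpha_yf=f(\cdot+y)$. Then $BV(\N)$ consists of the integrable $L_1(\M)$-valued functions of bounded variation.
\item $\N$ is a quantum torus $\mathbb T^d_\theta$ or a quantum Euclidean space $\real^d_\theta$, with its translation action \cite{XXY,Laf}.
\item $\N=B(H)$, $d=1$ and $\alpha_tx=e^{itA}xe^{-itA}$ with $A$ self-adjoint. Then $V(x)$ is the trace norm of the commutator $[A,x]$.
\end{enumerate}

\section{Weak type estimates}

All our results on $BV$ rest on the following theorem. The kernels are operator-valued and need no regularity. We only assume that $y\mapsto K_j(y)z$ is Bochner measurable for every $z\in L_1(\N)$.

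\begin{theorem}\label{basic}
Let $b\in\real\setminus[0,1]$. Let $K_j:\real^d\to\N$, $j\in\Z$, satisfy $\|K_j(y)\|_\infty\le(1+|y|)^{-d-2}$, and put
$$T_jx=\int_{\real^d}K_j(y)\big(\alpha_{2^{-j}y}x-x\big)\,dy.$$
Then, for every $x\in BV(\N)$ and $\lambda>0$,
\begin{equation}\label{weak}
\sum_{j\in\Z}2^{jb}\,n\big(\lambda2^{j(b-1)},T_jx\big)\le C\,\frac{V(x)}{\lambda},
\end{equation}
where $C$ depends only on $b$ and $d$.
\end{theorem}

We need two lemmas. For $r>0$ and $t\ge0$, put
$$h_r(t)=\frac{rt}{r+t}.$$

\begin{lemma}\label{trace}
For positive $u,v\in L_1(\N)$,
$$\tau\big(h_r(u+v)\big)\le\tau\big(h_r(u)\big)+\tau\big(h_r(v)\big)\le\tau\big(h_{2r}(u+v)\big).$$
\end{lemma}

\begin{proof}
We have
$$\tau\big(h_r(u+v)\big)=r\tau\big(u(r+u+v)^{-1}\big)+r\tau\big(v(r+u+v)^{-1}\big).$$
The first inequality follows because $(r+u+v)^{-1}$ is dominated by both $(r+u)^{-1}$ and $(r+v)^{-1}$. For the second, $h_r(t)=r-r^2(r+t)^{-1}$ is operator concave. Hence
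$$h_r(u)+h_r(v)\le2h_r\Big(\frac{u+v}2\Big)=h_{2r}(u+v).\qedhere$$
\end{proof}

The second lemma treats the differences
$$D^i_jx=\alpha_{2^{-j}e_i}x-x.$$

\begin{lemma}\label{differences}
Let $b\in\real\setminus[0,1]$, $1\le i\le d$ and $x\in BV(\N)$. Then
$$\big[(D^i_jx)_j\big]_b\le C\,V(x),$$
where $C$ depends only on $b$.
\end{lemma}

\begin{proof}
Write $\alpha_t$ for $\alpha_{te_i}$.

Step 1: let $\nu\in L_1(\N)$ be positive and put $\nu_j=\int_0^{2^{-j}}\alpha_t\nu\,dt$. We claim that
\begin{equation}\label{positive}
\big[(\nu_j)_j\big]_b\le C\,\tau(\nu).
\end{equation}
By homogeneity, it suffices to consider $\lambda=1$ in \eqref{bracket}. Set
$$r_j=2^{j(b-1)},\qquad\Phi_j=2^j\,\tau\big(h_{r_j}(\nu_j)\big).$$
Since $0\le h_r(t)\le t$ and $\tau(\nu_j)=2^{-j}\tau(\nu)$, we have $0\le\Phi_j\le\tau(\nu)$. Now
$$\nu_j=\nu_{j+1}+\alpha_{2^{-j-1}}\nu_{j+1},$$
and the two summands have the same distribution. Lemma \ref{trace}, with $r=r_{j+1}=2^{b-1}r_j$, gives
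\begin{equation}\label{twosided}
2^j\tau\big(h_{2^{b-1}r_j}(\nu_j)\big)\le\Phi_{j+1}\le2^j\tau\big(h_{2^br_j}(\nu_j)\big).
\end{equation}
For $\sigma>0$,
$$h_{\sigma r}(t)-h_r(t)=\frac{(\sigma-1)\,r\,t^2}{(\sigma r+t)(r+t)}.$$
This has the sign of $\sigma-1$ for all $t>0$. For $t>r$, its absolute value is at least $\frac{|\sigma-1|}{2(\sigma+1)}\,r$.

If $b>1$, we use the left inequality in \eqref{twosided} with $\sigma=2^{b-1}>1$ and get
$$\Phi_{j+1}-\Phi_j\ge c\,2^jr_j\,n(r_j,\nu_j).$$
If $b<0$, we use the right inequality with $\sigma=2^b<1$ and get
$$\Phi_j-\Phi_{j+1}\ge c\,2^jr_j\,n(r_j,\nu_j).$$
In both cases the left-hand sides telescope. As $2^jr_j=2^{jb}$, we obtain
$$\sum_j2^{jb}\,n(r_j,\nu_j)\le\tau(\nu)/c,$$
which proves \eqref{positive}.

Step 2: suppose that $x$ is in the domain of $\partial_i$. Then $D^i_jx=\int_0^{2^{-j}}\alpha_t(\partial_ix)\,dt$. Write $\partial_ix$ as a combination, with coefficients $\pm1,\pm\sqrt{-1}$, of four positive operators of trace at most $\|\partial_ix\|_1$. Then \eqref{positive} and \eqref{distribution} yield $[(D^i_jx)_j]_b\le C\|\partial_ix\|_1$.

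Step 3: for general $x\in BV(\N)$, put $x_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon\alpha_tx\,dt$. Then $\partial_ix_\varepsilon=(\alpha_\varepsilon x-x)/\varepsilon$ has norm at most $V(x)$, and $x_\varepsilon\to x$ in $L_1(\N)$. We conclude by Step 2 and lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
We may assume $V(x)=1$. For $y\in\real^d$ and $m\ge0$, let $y_m$ be the lower corner of the dyadic cube of side $2^{-m}$ containing $y$. Put $y_{-1}=0$. Since $|y-y_m|\le\sqrt d\,2^{-m}$, we have, in $L_1(\N)$,
\begin{equation}\label{chain}
T_jx=\sum_{m\ge0}\int_{\real^d}K_j(y)\big(\alpha_{2^{-j}y_m}x-\alpha_{2^{-j}y_{m-1}}x\big)\,dy.
\end{equation}

Let $Q$ be a dyadic cube of side $2^{-m}$ with lower corner $z_Q$. The points $y_{m-1}$ and $y_m$ do not depend on $y\in Q$. Join them by a shortest path in the lattice $2^{-m}\Z^d$. This path has at most $d$ edges if $m\ge1$, and at most $d(1+|z_Q|)$ edges if $m=0$. An edge with endpoints $z$ and $z+2^{-m}e_i$ contributes
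$$\pm\,\alpha_{2^{-j}z}\big(D^i_{j+m}x\big)$$
to the difference in \eqref{chain}. Note that the path does not depend on $j$.

Let $\kappa=(m,Q,\text{edge})$ run over all these choices. Then $T_jx=\sum_\kappa g^\kappa_j$, where
$$g^\kappa_j=\pm\,a_{Q,j}\,\alpha_{2^{-j}z}\big(D^i_{j+m}x\big),\qquad a_{Q,j}=\int_QK_j(y)\,dy.$$
The last integral is a weak$^*$ integral, and
$$\|a_{Q,j}\|_\infty\le C\,2^{-md}(1+|z_Q|)^{-d-2}.$$
For each $j$, the series converges absolutely in $L_1(\N)$, because $\|D^i_{j+m}x\|_1\le2^{-j-m}$.

By \eqref{shift} and Lemma \ref{differences},
$$[g^\kappa]_b\le a_\kappa:=C\,2^{-m(d+1)}(1+|z_Q|)^{-d-2}.$$
Counting the edges, we find
\begin{align*}
\sum_\kappa a_\kappa\big(1+|\log a_\kappa|\big)
&\le C\sum_{m\ge0}(1+m)2^{-m}\sum_{z\in2^{-m}\Z^d}2^{-md}\,\frac{\log(2+|z|)}{(1+|z|)^{d+1}}\\
&\le C\sum_{m\ge0}(1+m)2^{-m}<\infty.
\end{align*}
Apply Lemma \ref{SteinWeiss} in $\N_b$ with $A=\sum_\kappa a_\kappa$. It shows that every finite partial sum of $\sum_\kappa g^\kappa$ has $[\,\cdot\,]_b\le C$. By lower semicontinuity, $[(T_jx)_j]_b\le C$, which is \eqref{weak}.
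\end{proof}

\begin{remark}
The restriction on $b$ in Lemma \ref{differences} is necessary for scalar functions on $\real$, by the standard examples (see \cite{BSVY}). For $0\le b\le1$, let $f$ be compactly supported and equal, near $[0,1]$, to the distribution function of a $(1-b)$-dimensional Ahlfors regular measure on $[0,1]$. For small $\lambda$, every large $j$ contributes at least $c$ to the sum in \eqref{bracket}.
\end{remark}

\section{Wavelet coefficients}

In this section, $\N=L_\infty(\real^d)\bar\otimes\M$ with the translation action, and $\D$ is the family of dyadic cubes. Let $w$ be a measurable function on $\real^d$ such that
\begin{equation}\label{wavelet}
|w(y)|\le C(1+|y|)^{-d-2},\qquad\int w=0.
\end{equation}
The Haar, Daubechies and Meyer wavelets all satisfy \eqref{wavelet}. For $I\in\D$ with lower corner $u_I$ and side $2^{-j}$, put
$$w_I(u)=|I|^{-\frac12}w\big(2^j(u-u_I)\big),\qquad c_I(f)=|I|^{\frac12-\frac1d}\int f\,\overline{w_I}\ \in L_1(\M).$$
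For $\gamma\in\real$, define
$$\|f\|_{w,\gamma}=\sup_{\lambda>0}\ \lambda\sum_{I\in\D}|I|^\gamma\,n\big(\lambda|I|^\gamma,c_I(f)\big),$$
where $n$ is computed in $\M$. We denote by $w^i$ the Haar function that equals $1$ on $[0,1)^d\cap\{y_i<\frac12\}$ and $-1$ on the rest of $[0,1)^d$.

\begin{theorem}\label{wavelets}
Let $\gamma<1-\frac1d$ or $\gamma>1$.

$\rm(i)$ For every $w$ satisfying \eqref{wavelet} and every $f\in BV(\N)$,
$$\|f\|_{w,\gamma}\le C\,V(f).$$

$\rm(ii)$ For every $f\in W^1_1(\N)$,
$$c\sum_{i=1}^d\|\partial_if\|_1\le\sum_{i=1}^d\|f\|_{w^i,\gamma}\le C\sum_{i=1}^d\|\partial_if\|_1.$$
\end{theorem}

\begin{proof}
$\rm(i)$ Put $b=d(1-\gamma)$, so that $b\notin[0,1]$. For $u\in\real^d$, let $v_j(u)\in[0,1)^d$ be the fractional part of $2^ju$. Let $K_j(y)\in\N$ be the scalar function
$$u\mapsto\overline{w\big(y+v_j(u)\big)}.$$
Up to a constant factor, these kernels satisfy the hypothesis of Theorem \ref{basic}.

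Let $I$ have side $2^{-j}$ and let $u\in I$, so that $u=u_I+2^{-j}v_j(u)$. Since $w$ has mean zero,
$$T_jf(u)=\int\overline{w(y)}\,f(u_I+2^{-j}y)\,dy=2^{j(d-1)}c_I(f).$$
As $|I|^\gamma=2^{j(b-d)}$, it follows that
$$2^{jb}\,n\big(\lambda2^{j(b-1)},T_jf\big)=\sum_{|I|=2^{-jd}}|I|^\gamma\,n\big(\lambda|I|^\gamma,c_I(f)\big).$$
Thus $\|f\|_{w,\gamma}=[(T_jf)_j]_b$, and Theorem \ref{basic} gives the result.

$\rm(ii)$ Only the first inequality remains to be proved. Take $w=w^i$ and $\Lambda(s)=\min(s,1-s)$. Integrating by parts, we have on $I$
$$2^jT_jf=-\frac1{|I|}\int_I\Lambda\big(2^j(u-u_I)_i\big)\,\partial_if(u)\,du.$$
The mean of $\Lambda$ on $[0,1]$ is $\frac14$. Hence $2^jT_jf\to g:=-\frac14\partial_if$ in $L_1(\N)$ as $j\to\infty$.

In \eqref{bracket}, choose $\lambda=2^{-Jb}$ and write $j=J+k$. This gives
$$\|f\|_{w^i,\gamma}\ge\sum_{k\in\Z}2^{kb}\,n\big(2^{kb},2^{J+k}T_{J+k}f\big).$$
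Let $J\to\infty$. By \eqref{Fatou} and Fatou's lemma, and since $b\neq0$,
$$\|f\|_{w^i,\gamma}\ge\sum_{k\in\Z}2^{kb}\,n(2^{kb},g)\ge c\int_0^\infty n(t,g)\,dt=c\|g\|_1.\qedhere$$
\end{proof}

The case $d=2$, $\gamma=0$ gives a matrix version of the approximation theorem of \cite{CDPX}. The number of terms is replaced by the total rank of the coefficients, and the variation is measured in the trace norm.

\begin{corollary}\label{approximation}
Let $\M$ be the algebra of $N\times N$ matrices with the usual trace. Fix an orthonormal wavelet basis $(\psi_\nu)_\nu$ of $L_2(\real^2)$ generated by finitely many functions satisfying \eqref{wavelet}. For every $f\in BV(\N)$ and $r\ge1$, there are matrices $a_\nu$ such that
$$\sum_\nu\operatorname{rank}a_\nu\le r,\qquad\Big\|f-\sum_\nu a_\nu\psi_\nu\Big\|_{L_2(\N)}\le\frac{C}{\sqrt r}\,V(f),$$
with $C$ independent of $N$.
\end{corollary}

\begin{proof}
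The entries of $f$ lie in $BV(\real^2)\subset L_2(\real^2)$. Let $c_\nu=\la f,\psi_\nu\ra$. By Theorem \ref{wavelets}, $\sum_\nu n(t,c_\nu)\le C_0V(f)/t$ for all $t>0$. Take $\lambda=C_0V(f)/r$ and $a_\nu=c_\nu\one_{(\lambda,\infty)}(|c_\nu|)$. The total rank is at most $r$, and
$$\sum_\nu\|c_\nu-a_\nu\|_2^2\le\int_0^\lambda2t\sum_\nu n(t,c_\nu)\,dt\le2C_0\lambda V(f)=\frac{2C_0^2V(f)^2}{r}.\qedhere$$
\end{proof}

\section{Interpolation}

We return to a general action $\alpha$. Fix a Schwartz function $\varphi$ on $\real^d$ whose Fourier transform is compactly supported and equal to $1$ near the origin. For $j\in\Z$, put
$$P_jx=\int\varphi(y)\,\alpha_{2^{-j}y}x\,dy,\qquad\Delta_j=P_j-P_{j-1}.$$
The homogeneous Besov seminorms are
$$\|x\|_{\dot B^s_p}=\Big(\sum_{j\in\Z}2^{jsp}\|\Delta_jx\|_p^p\Big)^{\frac1p},$$
with the usual change for $p=\infty$. The kernel of $\Delta_j$ is a dilate of a fixed Schwartz function of mean zero. So Theorem \ref{basic} gives
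\begin{equation}\label{LP}
\big[(\Delta_jx)_j\big]_b\le C\,V(x),\qquad b\notin[0,1].
\end{equation}

In the next two theorems, the exponents satisfy
\begin{equation}\label{exponents}
\begin{gathered}
1<p\le\infty,\qquad s<\frac1p\ \text{ or }\ s>1,\qquad0<\eta<1,\\
\frac1q=\frac{1-\eta}p+\eta,\qquad t=(1-\eta)s+\eta.
\end{gathered}
\end{equation}
This is the range obtained for scalar functions in \cite{CDDD}, and we follow their way of passing from the weak type estimate to interpolation.

\begin{theorem}\label{GN}
Assume \eqref{exponents}. For every $x\in BV(\N)$,
$$\|x\|_{\dot B^t_q}\le C\,\|x\|_{\dot B^s_p}^{1-\eta}\,V(x)^\eta.$$
\end{theorem}

\begin{proof}
Put $b=(1-s)p'$, where $p'$ is the conjugate exponent. The condition on $s$ says exactly that $b\notin[0,1]$. Moreover, $s=1-b/p'$ and $t=1-b/q'$. Hence $Jx=(2^{j(1-b)}\Delta_jx)_j$ satisfies
\begin{equation}\label{isometry}
\|Jx\|_{L_p(\N_b)}=\|x\|_{\dot B^s_p},\qquad\|Jx\|_{L_q(\N_b)}=\|x\|_{\dot B^t_q}.
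\end{equation}
By \eqref{LP}, $\|Jx\|_{1,\infty}\le CV(x)$. The generalized singular numbers of $Jx$ therefore satisfy
$$\mu_u(Jx)\le\min\big(u^{-\frac1p}\|x\|_{\dot B^s_p},\ Cu^{-1}V(x)\big).$$
Since $1<q<p$, we can integrate the $q$-th power over $u>0$, and this gives the result.
\end{proof}

Now let $\N$ be $L_\infty(\real^d)\bar\otimes\M$, a quantum torus or a quantum Euclidean space. Let $B^s_p(\N)$ be the inhomogeneous Besov space with equal second and third indices. It is the space of distributions defined by the norm above, with $j\ge0$ and with $\Delta_0$ replaced by $P_0$.

\begin{theorem}\label{interpolation}
Assume \eqref{exponents}. Then
$$\big(B^s_p(\N),BV(\N)\big)_{\eta,q}=\big(B^s_p(\N),W^1_1(\N)\big)_{\eta,q}=B^t_q(\N),$$
with equivalent norms. The constants do not depend on $\M$ or on the deformation parameter $\theta$.
\end{theorem}

\begin{proof}
Keep $b$ and $J$ as above, now with $j\ge0$ and $P_0$ in place of $\Delta_0$. By \eqref{LP}, \eqref{isometry} and $\|P_0x\|_1\le C\|x\|_1$, the map $J$ is bounded from $B^s_p(\N)$ to $L_p(\N_b)$ and from $BV(\N)$ to $L_{1,\infty}(\N_b)$.

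For $G=G_0+G_1$, we have $\mu_{2u}(G)\le u^{-1/p}\|G_0\|_p+u^{-1}\|G_1\|_{1,\infty}$. In terms of the $K$-functional, this reads
$$\mu_{2u}(G)\le u^{-\frac1p}K\big(u^{-\frac1{p'}},G;L_p,L_{1,\infty}\big).$$
Integrating the $q$-th power shows that $(L_p,L_{1,\infty})_{\eta,q}\subset L_q$. Consequently,
$$\big(B^s_p(\N),BV(\N)\big)_{\eta,q}\subset B^t_q(\N).$$

For the converse, choose the usual smooth multipliers $\widetilde\Delta_j$ with slightly larger supports, so that $\widetilde\Delta_j\Delta_j=\Delta_j$. Set
$$RG=\sum_{j\ge0}2^{j(b-1)}\widetilde\Delta_jG_j.$$
Then $RJ$ is the identity. Since $\|\widetilde\Delta_jz\|_1+\|\partial_i\widetilde\Delta_jz\|_1\le C2^j\|z\|_1$, the map $R$ is bounded from $L_1(\N_b)$ to $W^1_1(\N)$. The $\widetilde\Delta_j$ are uniformly bounded on $L_p(\N)$, and $\Delta_k\widetilde\Delta_j=0$ when $|j-k|$ is large. So $R$ is also bounded from $L_p(\N_b)$ to $B^s_p(\N)$. As $(L_p,L_1)_{\eta,q}=L_q$ (see \cite{PiXu03}), we get
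$$B^t_q(\N)\subset\big(B^s_p(\N),W^1_1(\N)\big)_{\eta,q}.$$
The inclusion $W^1_1(\N)\subset BV(\N)$ completes the proof.
\end{proof}

We also obtain the improved Sobolev inequality of \cite{CDDD,Led03} for an arbitrary action.

\begin{corollary}\label{Ledoux}
Let $1<q<\infty$ and $\sigma=1/(q-1)$. For every $x\in BV(\N)$,
$$\|x\|_q\le C\,V(x)^{\frac1q}\Big(\sup_{j\in\Z}2^{-j\sigma}\|P_jx\|_\infty\Big)^{1-\frac1q},$$
whenever the supremum is finite.
\end{corollary}

\begin{proof}
We may assume that the supremum equals $1$. Then $\|x\|_{\dot B^{-\sigma}_\infty}\le2$. Fix $1<r<q$. Theorem \ref{GN}, with $p=\infty$, $s=-\sigma$ and $\eta=1/r$, gives
$$\sum_j2^{j\sigma(q-r)}\|\Delta_jx\|_r^r\le C\,V(x).$$
We have $x=P_kx+\sum_{j>k}\Delta_jx$ in $L_1(\N)$, and $\|P_kx\|_\infty\le2^{k\sigma}$. By \eqref{distribution},
$$n(2^{k\sigma+1},x)\le2^{-k\sigma r}\Big(\sum_{j>k}\|\Delta_jx\|_r\Big)^r.$$
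Since $\sigma(q-r)>0$, Young's inequality on $\Z$ yields
\begin{align*}
\|x\|_q^q&\le C\sum_k2^{k\sigma q}\,n(2^{k\sigma+1},x)\\
&\le C\sum_k2^{k\sigma(q-r)}\Big(\sum_{j>k}\|\Delta_jx\|_r\Big)^r\le C\,V(x).\qedhere
\end{align*}
\end{proof}

\section{Comparison with Hardy spaces}

We had to prove Theorem \ref{wavelets} directly for operators. For Hardy spaces, every bounded linear map can be transferred from the scalar case.

Let $d=1$ and let $(w_I)_{I\in\D}$ be Meyer's wavelet basis. For a finite sum $f=\sum_If_Iw_I$ with $f_I\in L_1(\M)$, put
$$\|f\|_{\Ha^c_1}=\Big\|\Big(\sum_I\frac{|f_I|^2}{|I|}\one_I\Big)^{\frac12}\Big\|_{L_1(\N)},\qquad\|f\|_{\Ha^r_1}=\|f^*\|_{\Ha^c_1}.$$
The completions are $\Ha^c_1(\real,\M)$ and $\Ha^r_1(\real,\M)$, and their sum is $\Ha_1(\real,\M)$. By \cite{HoYi13}, these are Mei's spaces. We give $H_1(\real)$ the norm obtained for $\M=\mathbb C$. For a Hilbert space $E$, we define $H_1(E)$ in the same way, with $\|f_I\|_E$ in place of $|f_I|$.

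\begin{theorem}\label{automatic}
Let $T$ be a bounded linear operator on $H_1(\real)$. Then $T\otimes\mathrm{id}$ extends to $\Ha^c_1(\real,\M)$, $\Ha^r_1(\real,\M)$ and $\Ha_1(\real,\M)$, with norm at most $2\|T\|$.
\end{theorem}

A related automatic extension, for maps from $L_\infty$ to $BMO$, is used in \cite{JMP}. Hong and Yin \cite{HoYi13} also mention a Hilbert space argument of Ricard for a result similar to their basis theorem. We need the following factorization. It is a form of the known atomic decomposition (see \cite{PiXu97,BCPY}), and we prove it for completeness.

\begin{lemma}\label{factorization}
Every finite sum $f$ can be written as a finite sum $f=\sum_JF_Jy_J$, with $F_J\in H_1(\real)\otimes L_2(\M)$, $y_J\in L_2(\M)$ and
$$\sum_J\|F_J\|_{H_1(L_2(\M))}\|y_J\|_2\le\sqrt2\,\|f\|_{\Ha^c_1}.$$
\end{lemma}

\begin{proof}
Let $\hat I$ be the parent of $I$, and put
$$S_I=\Big(\sum_{J\supset I}\frac{|f_J|^2}{|J|}\Big)^{\frac12},\qquad y_I=(S_I-S_{\hat I})^{\frac12}.$$
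Then $S_I=\sum_{J\supset I}y_J^2$ and $\sum_J|J|\,\|y_J\|_2^2=\|f\|_{\Ha^c_1}$.

The column with entries $|I|^{-1/2}f_I$ and $S_{\hat I}$ has modulus $S_I$. Its polar decomposition gives
$$f_I=|I|^{\frac12}v_IS_I,\qquad S_{\hat I}=k_IS_I,$$
where $v_I^*v_I+k_I^*k_I$ is the support of $S_I$. By the Cauchy--Schwarz inequality,
$$2\tau(S_{\hat I})=2\tau(k_IS_I)\le\tau(k_IS_Ik_I^*)+\tau(S_I).$$
Hence
$$\tau(v_IS_Iv_I^*)=\tau(S_I)-\tau(k_IS_Ik_I^*)\le2\|y_I\|_2^2.$$

Set $F_J=\sum_{I\subset J}|I|^{1/2}v_Iy_J\,w_I$. Then $f=\sum_JF_Jy_J$. The square function of $F_J$ is supported in $J$, so
\begin{align*}
\sum_J\frac{\|F_J\|^2_{H_1(L_2(\M))}}{|J|}&\le\sum_J\sum_{I\subset J}|I|\,\|v_Iy_J\|_2^2\\
&=\sum_I|I|\,\tau(v_IS_Iv_I^*)\le2\|f\|_{\Ha^c_1}.
\end{align*}
Another application of the Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{automatic}]
Let $F=\sum_if_i\otimes\xi_i$ be a finite sum with $f_i\in H_1(\real)$ and $(\xi_i)$ orthonormal in $L_2(\M)$. Let $(\varepsilon_i)$ be independent random signs. The Khintchine--Kahane inequality \cite{LaOl94}, applied at each point to the square functions, gives
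$$\frac1{\sqrt2}\|F\|_{H_1(L_2(\M))}\le\mathbb E\Big\|\sum_i\varepsilon_if_i\Big\|_{H_1}\le\|F\|_{H_1(L_2(\M))}.$$
Thus $T\otimes\mathrm{id}$ has norm at most $\sqrt2\|T\|$ on $H_1(L_2(\M))$. By H\"older's inequality at each point,
$$\|Fy\|_{\Ha^c_1}\le\|F\|_{H_1(L_2(\M))}\|y\|_2.$$
With the notation of Lemma \ref{factorization}, we have $(T\otimes\mathrm{id})f=\sum_J\big((T\otimes\mathrm{id})F_J\big)y_J$. Therefore
$$\|(T\otimes\mathrm{id})f\|_{\Ha^c_1}\le2\|T\|\,\|f\|_{\Ha^c_1}.$$
The row case follows by passing to the opposite algebra. For the sum space, truncation of wavelet expansions is contractive on both summands. So we need only decompose a finite sum into two finite sums and apply the two estimates.
\end{proof}

Ricard \cite{Ric00} proved that the analytic Hardy space $H^1$, with the operator space structure inherited from $L_1$, has no completely unconditional basis. For the structure used in \cite{HoYi13}, Theorem \ref{automatic} applied to changes of signs gives the opposite extreme.

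\begin{corollary}
Equip $H_1(\real)$ with the operator space structure given by $S_1(H_1(\real))=\Ha_1(\real,B(\ell_2))$. Then every bounded operator on $H_1(\real)$ is completely bounded. In particular, every unconditional basis of $H_1(\real)$ is completely unconditional.
\end{corollary}

\end{document}
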